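\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,enumitem,hyperref}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{outline}[theorem]{Outline}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}
\setlist[enumerate]{label=\textup{(\alph*)}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\NE}{\overline{\mathrm{NE}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
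\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[A short proof of the MMP for arithmetic threefolds]{A short proof of the minimal model program for threefolds in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bhatt, Ma, Patakfalvi, Schwede, Tucker, Waldron and Witaszek that the Minimal Model Program holds for arithmetic threefolds with residue characteristics greater than five. Kodaira vanishing up to finite covers is replaced by the almost vanishing of one local cohomology module. Contractions and Mori fiber spaces are obtained without algebraic spaces, the general cone theorem, or finiteness of minimal models.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

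Flips are constructed by lifting sections from a divisor, and in characteristic zero the lifting comes from Kawamata--Viehweg vanishing. In characteristic $p>5$, Hacon and Xu \cite{HX} used Frobenius instead to carry out Shokurov's construction of threefold flips \cite{Corti}, and the program was then completed in \cite{Bir16,BW}. In mixed characteristic, surfaces were treated in \cite{Tan18} and semistable threefolds in \cite{Kaw94,TY}. The general case is due to Bhatt, Ma, Patakfalvi, Schwede, Tucker, Waldron and Witaszek \cite{BMP}, who built a theory of $+$-stable sections on Bhatt's Kodaira vanishing up to finite covers \cite{Bha}. The later extensions \cite{Sti,XX} rest on their proof. The purpose of this article is to give a simpler proof of their main theorem.

\begin{thmA}
Let $R\supseteq\mathbb Z$ be an excellent domain of finite dimension with a dualizing complex, and assume that each closed point of $\Spec R$ has residue characteristic zero or greater than $5$. Let $X$ be a three-dimensional klt integral scheme, projective and surjective over $\Spec R$. Then there is a Minimal Model Program for $X$ over $\Spec R$ which ends with a minimal model or a Mori fiber space.
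\end{thmA}

Minimal models and Mori fiber spaces are $\Q$-factorial by definition in \cite{BMP}. Accordingly, if $X$ is not $\Q$-factorial, the program begins with a small $\Q$-factorialization, which we also construct. Theorem A is deduced from the following statement about pairs.

\begin{thmB}
Let $T$ be quasi-projective over a finite-dimensional excellent ring with a dualizing complex, and assume that $T$ has no residue field of characteristic $2$, $3$ or $5$. Let $(X,B)$ be a three-dimensional $\Q$-factorial dlt pair with $\R$-boundary, projective over $T$, whose image in $T$ has positive dimension. Then one can run a $(K_X+B)$-MMP over $T$, and every such MMP ends with a minimal model or a Mori fiber space.
\end{thmB}

When $K_X+B$ is not pseudo-effective, termination was proved with scaling in \cite{BMP}, and in general by Stigant \cite{Sti}. We use neither result.

\subsection{Flips}
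In \cite{BMP}, sections are lifted on a sequence of log resolutions of the flipping threefold. This requires Kodaira vanishing up to finite covers over arbitrary complete local rings, as well as the comparison of finite covers with alterations. Both come from the $p$-adic Riemann--Hilbert functor. Three observations let us avoid this.

First, we lift only on the flipping threefold itself. Since the contraction is small, the vanishing needed there follows in a few lines from one local fact: for a three-dimensional complete local domain $A$, the maximal ideal of $A^+$ kills $H^2_\m(A^+)$. This goes back to Heitmann \cite{Hei02,Hei05}, and predates perfectoid methods.

Second, we lift linear maps $\psi$ from the algebraic closure of the function field of the divisor, rather than sections. An element $x$ integral over the restricted algebra lifts to the algebraic closure for free, because its monic equation lifts. Hence $\psi(x)$ lies in the restricted algebra (Lemma \ref{lem:saturation}).

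Third, lifting from one transversal arc gives an inequality (\ref{eq:key}) which shows both that the mobile parts live on a fixed surface and that their limit is rational. It replaces the Seshadri constants and the simultaneous Diophantine approximation of \cite[Section 8]{BMP}.

\subsection{Minimal Model Program}
Every other construction is an application of one procedure, Proposition \ref{prop:mmp}, which performs only pl-steps trivial for a given nef divisor. It yields general flips, terminalizations and contractions. We need neither contractions to algebraic spaces nor the non-$\Q$-factorial MMP. Termination of arbitrary flips is then proved directly. As a result, Mori fiber spaces come from an induction on the Picard number, without the general cone theorem, Shokurov polytopes or finiteness of models.

\subsection{Technical notes}
\begin{enumerate}
\item The results we quote are stated in Section \ref{sec:prelim}. No result of \cite{BMP} is assumed. Ideas taken from there and elsewhere are credited where they occur, and in Outline \ref{outline} and Remark \ref{rem:history}.
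\item We do not reprove the general base point free and cone theorems of \cite{BMP}, or its theory of $+$-stable sections. Theorems A and B do not need them.
\item The exclusion of the characteristics $3$ and $5$ originates only in Lemma \ref{lem:split}.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

Throughout, $T$ is as in Theorem B. A \emph{variety} is an integral scheme of dimension at most three, projective over $T$. A \emph{curve} is a one-dimensional subvariety lying over a closed point of $T$. Nefness, bigness and (semi)ampleness are relative to $T$. Any variety, and the spectrum of any of its local rings, may serve as a new base $T$. Divisors have rational coefficients unless we say otherwise. We write $S^\nu$ for the normalization of $S$, $a(v,X,B)$ for log discrepancies, and $X_\Q=X\times_{\mathbb Z}\Q$. The \emph{standard} coefficients are $1$ and the numbers $1-\frac1m$.

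We use freely the finite dimensionality of $N_1(X/T)$ and Kleiman's criterion \cite{LM}, and the formal part of the MMP from \cite{KM,Kol13}. The latter includes the negativity lemma, the behavior of discrepancies, $\Q$-factoriality and dlt pairs under steps of the MMP, and the finiteness of the set of exceptional divisors of log discrepancy at most $1$ over a klt pair.

\subsection{Resolution of singularities}
Proper log resolutions exist by \cite{CP,CJS}. They can be made projective as follows (cf.\ \cite{BMP,KW}). By Chow's lemma a resolution $Y$ of $X$ is dominated by the blow-up $X'$ of an ideal on $X$. Principalize this ideal on $Y$ by \cite{CJS}. The result is projective over $X'$, hence over $X$. All our resolutions are projective.

\subsection{Surfaces and adjunction}

\begin{theorem}\label{thm:surfaces}
Let $(S,B)$ be a normal pair of dimension at most two, projective over $T$, with $B\ge0$.
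\begin{enumerate}
\item Every $(K_S+B)$-negative extremal ray is spanned by a curve \cite[Theorem 2.14]{Tan18}.
\item If $(S,B)$ is klt, $L$ is nef and $L-(K_S+B)$ is ample, then $L$ is semiample \textup{(}\cite[Theorem 4.2]{Tan18}, and \cite{Tan20} over a field\textup{)}.
\end{enumerate}
\end{theorem}

The base is regular in \cite{Tan18}, but this is no restriction. In (a), either $S$ has finitely many curves or the Stein factorization of $S\to T$ is regular. In (b), complete the base and apply Cohen's theorem.

For a normal variety $S$ of dimension two, let $\rho^\circ(S)$ be the Picard number over $T$ of a resolution, minus the number of its exceptional curves. This is a nonnegative integer independent of the resolution. Under a birational map it changes by the number of divisors extracted minus the number contracted. In lower dimension put $\rho^\circ=0$.

Let $X$ be $\Q$-factorial and let $S$ have coefficient one in $\Delta=S+\sum b_iB_i\ge0$. The different $\Delta_S$, defined by $(K_X+\Delta)|_{S^\nu}=K_{S^\nu}+\Delta_S$, is effective. Suppose that $(X,\Delta)$ is dlt. Then $S$ is regular in codimension one, and $(S^\nu,\Delta_S)$ is log canonical, and klt away from the other components of $\lfloor\Delta\rfloor$. The coefficients of $\Delta_S$, and of iterated differents, are $1$ or have the form $1-\frac1m+\frac1m\sum k_ib_i$ with integers $m\geq1$, $k_i\ge0$. They therefore lie in a set satisfying the descending chain condition, and they are standard if the $b_i$ are. See \cite[2.31, 3.36, Section 4.1]{Kol13}.

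\begin{lemma}[cf.\ {\cite[Lemma 2.1]{HW23}}]\label{lem:unibranch}
If $(X,S+B)$ is plt and $S$ is $\Q$-Cartier, then $S$ is geometrically unibranch. Thus $S^\nu\to S$ is a universal homeomorphism.
\end{lemma}
\begin{proof}
Pass to the strict henselization at a point of codimension three. The punctured spectrum of $S$ is regular, and it is connected by \cite[XIII, 2.1]{SGA2}. Hence it is irreducible.
\end{proof}

\subsection{Characteristic zero and Keel's theorem}

\begin{theorem}[\cite{LM}]\label{thm:zero}
Let $(X,B)$ be a klt pair projective over $T$. If $L$ is nef and $L-(K_X+B)$ is ample, then $L|_{X_\Q}$ is semiample. If $f\colon X\to Z$ is projective and birational, then $\bigoplus_m f_*\cO_X(\lfloor m(K_X+B)\rfloor)$ is finitely generated over $Z_\Q$.
\end{theorem}

\begin{theorem}[Keel, Witaszek]\label{thm:keel}
Let $L$ be a nef $\Q$-line bundle on a projective $T$-scheme $X$, with $L|_{X_\Q}$ semiample. Then $L$ is semiample in each of the following cases.
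\begin{enumerate}
\item There is a reduced closed subscheme $Y$ such that $L|_Y$ is semiample and $L$ is big on every subvariety not contained in $Y$.
\item The pullback of $L$ by a projective surjection with geometrically connected fibers is semiample.
\end{enumerate}
\end{theorem}
Part (a) is \cite[Theorem 6.1]{Wit22}. Stein factorization reduces (b) to a finite universal homeomorphism, for which see \cite[Lemma 1.4]{Kee} and \cite[Theorems 1.2 and 2.22]{Wit21}.

\subsection{Local cohomology}
For an integral scheme $Y$, let $Y^+$ be its normalization in an algebraic closure of its function field, and similarly for domains. Over a local ring $(A,\m)$ we write $H^i_\m$ for cohomology with supports in the closed fiber.

\begin{theorem}\label{thm:local}
Let $(A,\m)$ be a complete normal local domain of residue characteristic $p>0$.
\begin{enumerate}
\item If $\dim A=2$ and $Y\to\Spec A$ is projective and birational with $Y$ normal, then $H^1_\m(Y,\cO_Y)=0$.
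\item If $\dim A=3$, then the maximal ideal of $A^+$ annihilates $H^2_\m(A^+)$.
\end{enumerate}
\end{theorem}
Part (a) is the dual form of Grauert--Riemenschneider vanishing for surfaces \cite[Section 2]{Lip78}. Part (b) is due to Heitmann \cite{Hei05} in mixed characteristic. In fact $H^2_\m(A^+)=0$, by \cite{HH} in characteristic $p$ and by \cite[Theorem 5.1]{Bha} in mixed characteristic, but we use only the weaker statement.

\section{Lifting linear maps from divisors}\label{sec:lifting}

\begin{definition}
Let $Y$ be a normal integral scheme with function field $K$, and let $\Theta=\sum\theta_EE$ be a divisor, not necessarily effective. We denote by $\cT(Y,\Theta)$ the set of $K$-linear maps $\varphi\colon\overline K\to K$ such that
\[
\varphi\big(u_E^{-\theta_E}\,\cO_{Y,E}^+\big)\subseteq\cO_{Y,E}
\]
for every prime divisor $E$, where $u_E$ is a uniformizer. Equivalently, $\cT(Y,\Theta)=\Hom(\cO_{Y^+}(K_Y+\Theta),\cO_Y(K_Y))$.
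\end{definition}

Three properties are immediate. The set $\cT(Y,\Theta)$ shrinks as $\Theta$ grows. If $\pi\colon Y'\to Y$ is proper and birational, then $\cT(Y',\Theta')\subseteq\cT(Y,\pi_*\Theta')$. If $y^n\in K^\times$ and $\dv y:=\frac1n\dv y^n$, then $\varphi\in\cT(Y,\Theta)$ if and only if $\varphi(y\,\cdot)\in\cT(Y,\Theta+\dv y)$.

\begin{setting}\label{set:lifting}
Let $(A,\m)$ be a complete normal local domain of dimension $d\in\{2,3\}$ and residue characteristic $p>0$. Let $Y\to\Spec A$ be projective and birational with $Y$ normal, and assume that it is small if $d=3$. Let $\mathfrak c=A^+$ if $d=2$, and let $\mathfrak c$ be the maximal ideal of $A^+$ if $d=3$.
\end{setting}

\begin{lemma}\label{lem:vanishing}
If $N$ is a semiample divisor on $Y$ and $\cL=\cO_{Y^+}(-N)$, then $\mathfrak c\cdot H^{d-1}_\m(Y^+,\cL)=0$.
\end{lemma}
\begin{proof}
Roots of generating sections of a multiple of $N$ generate $\cL^{-1}$. This gives an exact sequence $0\to\cL\to\cO_{Y^+}^{\oplus r}\to\mathcal Q\to0$ with $\mathcal Q$ locally free. On each normal finite cover of $Y$ the closed fiber has codimension at least $d-1$, so $H^{d-2}_\m(\mathcal Q)=0$ by Serre's condition $S_2$. Thus we may assume that $\cL=\cO_{Y^+}$.

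For $d=2$, apply Theorem \ref{thm:local}(a) to the finite covers. For $d=3$, let $U$ be the complement of the closed fiber, which is the punctured spectrum of $A$. There is an exact sequence
\[
H^2_\m(A^+)=H^1(U^+,\cO)\to H^2_\m(Y^+,\cO)\to H^2(Y^+,\cO).
\]
The last term vanishes because the fibers of $Y\to\Spec A$ have dimension at most one. Now apply Theorem \ref{thm:local}(b).
\end{proof}

Let $\Gamma\subseteq Y$ be a prime divisor with local ring $V$ and function field $\kappa$. Fix a maximal ideal $\mathfrak q$ of $V^+$, and write $x\mapsto\bar x$ for the map $V^+\to V^+/\mathfrak q=\overline\kappa$. The next proof uses the same exact sequence as \cite[Theorem 3.1]{MSTWW} and \cite[Section 7]{BMP}.

\begin{theorem}\label{thm:lifting}
Let $\Theta$ be a divisor with coefficient one along $\Gamma$ such that $-(K_Y+\Theta)$ is semiample, and let $\Theta_\Gamma$ be the different. Given $\psi\in\cT(\Gamma^\nu,\Theta_\Gamma)$ and $c\in\mathfrak c$, there is a map $\varphi$, lying in $\cT(Y,\Theta-\delta\Gamma)$ for all $\delta>0$, such that
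\[
\overline{\varphi(x)}=\psi(\bar c\,\bar x)\qquad\text{for all }x\in V^+.
\]
\end{theorem}
\begin{proof}
Represent $K_Y$ by a rational form with a simple pole along $\Gamma$, and $K_{\Gamma^\nu}$ by its residue. Let $\cL=\cO_{Y^+}(K_Y+\Theta)$, and let $\mathcal I$ be the ideal of the closure $\Gamma^+\subseteq Y^+$ of $\mathfrak q$. By the definition of the different we have an exact sequence
\[
0\to\mathcal I\cL\to\cL\to\cO_{\Gamma^+}(K_{\Gamma^\nu}+\Theta_\Gamma)\to0.
\]
Apply $\mathbf R\!\Hom(-,\omega_Y^\bullet)$. Since $A$ is complete, Grothendieck duality and local duality give an exact sequence
\[
\Hom(\mathcal I\cL,\cO_Y(K_Y))\xrightarrow{\ \partial\ }\cT(\Gamma^\nu,\Theta_\Gamma)\to H^{d-1}_\m(Y^+,\cL)^\vee,
\]
where $\vee$ is the Matlis dual. By Lemma \ref{lem:vanishing}, $\psi(\bar c\,\cdot)=\partial\varphi$ for some $\varphi$.

View $\varphi$ as a linear map $\overline K\to K$. At prime divisors other than $\Gamma$ it satisfies the condition defining $\cT(Y,\Theta)$. At $\Gamma$ it sends $\mathfrak q$ into $\m_V$. As $u_\Gamma^\delta V^+\subseteq\mathfrak q$, this gives $\varphi\in\cT(Y,\Theta-\delta\Gamma)$, and in particular $\varphi(V^+)\subseteq V$. Finally, the connecting map $\partial$ can be computed over $V$, where (with a suitable sign) it sends $\varphi$ to the induced map $V^+/\mathfrak q\to V/\m_V$.
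\end{proof}

\section{Existence of flips}\label{sec:flips}

\begin{outline}\label{outline}
We prove that pl-flips with standard coefficients exist. The plan is Shokurov's, as in \cite{Corti,HX,BMP}: restrict the algebra to the boundary divisor, show that the mobile parts live on one surface, show that their limit is rational, and show that the limit is attained. We first construct two kinds of linear maps on the surface. Those of Lemma \ref{lem:arc} control the mobile parts and their limit. Those of Lemma \ref{lem:split} show that the limit is attained. The latter lemma is a form of the $+$-regularity theorem for surfaces in \cite[Section 7]{BMP}, and its proof adapts the reduction to $\mathbb P^1$ from \cite{HX,HW22}.
\end{outline}

\subsection{Linear maps on surfaces}

\begin{setting}\label{set:surface}
Let $(O,\mathfrak n)$ be a two-dimensional complete normal local domain with fraction field $\kappa$ and separably closed residue field of characteristic $p>5$. Let $S\to\Spec O$ be projective and birational, but not an isomorphism. Let $(S,B)$ be klt with standard coefficients and with $-(K_S+B)$ ample. We call $\psi\colon\overline\kappa\to\kappa$ \emph{admissible} if $\psi\in\cT(S,B+\eps\dv c)$ for some $0\ne c\in\mathfrak n$ and some $\eps>0$.

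By a \emph{resolution} we mean a log resolution $S'\to S$ of $B$ and of the closed fiber. We write $B'=\sum b_EE$ for the crepant pullback of $B$. \emph{Exceptional} means exceptional over $O$ unless we say otherwise.
\end{setting}

By vanishing for surfaces \cite[Theorem 10.4]{Kol13}, $O$ is a rational singularity. Hence $O$ is $\Q$-factorial and nef Cartier divisors on $S'$ are globally generated \cite[12.1, 17.1]{Lip69}. Each exceptional curve $E\subseteq S'$ is a regular conic over the separably closed field $H^0(E,\cO_E)$, hence a projective line over it. Degrees on $E$ are taken over this field.

\begin{lemma}\label{lem:split}
Let $0\ne c\in\mathfrak n$. For all small rational $\eps>0$ there is an admissible $\psi$ with $\psi(c^\eps)=1$.
\end{lemma}
\begin{proof}
\emph{Choice of a curve.} Fix a resolution $S'$. Add to $B'$ a suitably scaled and perturbed anti-ample exceptional divisor. We get $\Theta_1\ge B'$ such that $-(K_{S'}+\Theta_1)$ is ample, one exceptional curve $\Gamma$ has coefficient one, and all other coefficients are smaller. Consider the rational polytope of divisors $\Theta_0$ with $B'\le\Theta_0\le\Theta_1$, with coefficient one along $\Gamma$, and with $-(K_{S'}+\Theta_0)$ nef. Choose a vertex $\Theta_0$ minimizing the sum of the coefficients. Then $(K_{S'}+\Theta_0)\cdot\Gamma\le(K_{S'}+\Theta_1)\cdot\Gamma<0$.

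Suppose that $E\ne\Gamma$ is exceptional and $(K_{S'}+\Theta_0)\cdot E<0$. By minimality its coefficient in $\Theta_0$ is $b_E$. Then $(\Theta_0-B')\cdot E\ge0$, so $(K_{S'}+B')\cdot E<0$. Thus $E$ is a curve of $S$, and $b_E$ is standard. It follows that the contraction defined by $-(K_{S'}+\Theta_0)$ leads to a plt pair with standard coefficients. Hence the different $\Xi_0=(\Theta_0-\Gamma)|_\Gamma$ has standard coefficients less than one, and $\deg\Xi_0<2$. Its points are rational, since any other point has degree at least $p$.

\emph{A map on $\Gamma$.} As $p>5$, the pair $(\Gamma,\Xi_0)$ is globally $F$-regular over the algebraic closure of the ground field \cite[Theorem 4.2]{Wat}. The same holds for $\Xi=\Xi_0+\delta D_0$, for any fixed $D_0\ge0$ and small $\delta$ \cite[Corollary 6.1]{SS}. Consequently, for every $D\ge0$ there is a power $q$ of $p$ such that the Frobenius map
\[
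H^1(\Gamma,K_\Gamma)\to H^1(\Gamma,qK_\Gamma+\lceil q\Xi\rceil+D)
\]
does not kill a generator $\eta$ of the source. Suppose that $\eta$ vanishes in $H^1(C,g^*(K_\Gamma+\Xi))$ for a finite cover $g\colon C\to\Gamma$. Choose $D\geq0$ and a map $g_*\cO_C\to\cO_\Gamma(D)$ sending $1$ to $1$. Taking $q$-th powers and applying this map shows that the Frobenius map above kills $\eta$ for all $q$, a contradiction. So $\eta$ survives on $\Gamma^+$. By duality there is $\psi_0\in\cT(\Gamma,\Xi)$ with $\psi_0(1)=1$.

\emph{Lifting.} For $0<\eps\ll\delta\ll1$ put
\[
\Theta=(1-\delta)\Theta_0+\delta\Theta_1+2\eps\big(\dv c-\ord_\Gamma(c)\Gamma\big).
\]
Then $-(K_{S'}+\Theta)$ is ample, and $\Theta_\Gamma\le\Xi_0+\delta D_0$ for a fixed $D_0$. Theorem \ref{thm:lifting} lifts $\psi_0$ to a map $\varphi\in\cT(S',B'+2\eps\dv c)\subseteq\cT(S,B+2\eps\dv c)$. The element $\varphi(1)$ lies in $H^0(S,\cO_S)=O$ and restricts to $1$ on $\Gamma$, so it is a unit. Take $\psi=\varphi(c^{-\eps}\,\cdot)/\varphi(1)$.
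\end{proof}

\begin{lemma}\label{lem:arc}
Let $N$ be a nef divisor on a resolution $S'$, and let $E$ be an exceptional curve with $\deg N|_E\ge1$. Then there are an admissible $\psi$ and an element $y\in\overline\kappa$ such that $y^n\in H^0(S',nN)$ for all sufficiently divisible $n$, and
\[
\ord_E\psi(y)\le b_E-\mult_EN.
\]
\end{lemma}
\begin{proof}
Let $x\in E$ be a general rational point. Since $O$ is henselian, there is a regular prime divisor $\Gamma$ which is transversal to $E$ at $x$ and meets the closed fiber nowhere else. It is the spectrum of a complete discrete valuation ring $V_0$, and $N-\Gamma$ is nef. Since $O$ is $\Q$-factorial, some $C=\frac1r\dv c$ with $c\in\mathfrak n$ equals $\Gamma$ plus an exceptional divisor.

Let $\eps>0$ be small. The divisor $N-(1-2\eps)\Gamma$ is nef, hence semiample. Taking a root of a section of a multiple, we find $y$ with
\[
\dv y=-N+(1-2\eps)\Gamma+\Gamma',\qquad\Gamma'\ge0,\quad x\notin\Gamma'.
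\]
Put $\Theta=B'+2\eps C+\dv y$. Then $-(K_{S'}+\Theta)$ is nef. Near $x$ we have $\Theta=\Gamma+\beta E$, where $\beta=b_E-\mult_EN+2\eps\mult_EC$. Thus $\Theta_\Gamma=\beta x$, and $k:=\lfloor\beta\rfloor\le b_E-\mult_EN$.

Let $u$ be a local equation of $E$ at $x$. The quotient of $u^{-\beta}V_0^+$ by $u^{-k}V_0$ is torsion free. As $V_0$ is complete, $u^{-k}V_0$ is a direct summand. Hence some $\psi_0\in\cT(\Gamma,\beta x)$ has $\psi_0(u^{-k})=1$. Lift it to $\varphi$ by Theorem \ref{thm:lifting}. Then $u^{-k}\varphi(1)=\varphi(u^{-k})$ is regular at $x$ and restricts to $1$ on $\Gamma$, so $\ord_E\varphi(1)=k$. Finally $\varphi\in\cT(S',B'+\eps C+\dv y)$. So $\psi=\varphi(y^{-1}\,\cdot)$ is admissible, and $\psi(y)=\varphi(1)$.
\end{proof}

\subsection{Finite generation of the restricted algebra}

\begin{setting}\label{set:flip}
Let $A$ be a three-dimensional complete normal local domain with separably closed residue field of characteristic $p>5$. Let $X\to\Spec A$ be a small projective birational morphism which is not an isomorphism. Let $(X,S+B)$ be plt with standard coefficients, with $S$ prime and $-(K_X+S+B)$ ample. By adjunction, $S^\nu$ and its different $B_S$ are as in Setting \ref{set:surface}, with $O=H^0(S^\nu,\cO)$.

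Fix a Cartier divisor $G$ on $X$ not containing $S$, and let $I_j\subseteq\kappa$ be the image of $H^0(X,jG)\subseteq\cO_{X,S}$. On any resolution $S'$ on which $I_j\cO_{S'}$ is invertible, write $I_j\cO_{S'}=\cO_{S'}(M_j)$. The divisor $M_j$ is nef, and $jG|_{S'}-M_j$ is effective and exceptional.
\end{setting}

\begin{lemma}\label{lem:saturation}
Let $x\in\overline\kappa$ and $i,j>0$, and suppose that $x^n\in H^0(S',\frac{nj}iM_i)$ for all sufficiently divisible $n$. Then $\psi(x)\in I_j$ for every admissible $\psi$.
\end{lemma}
\begin{proof}
Since $I_i$ generates $\cO_{S'}(M_i)$, the section ring of $M_i$ is finite over $\bigoplus_kI_i^k$. Hence $x$ satisfies an equation
\[
x^r+a_1x^{r-1}+\dots+a_r=0,\qquad a_l\in I_{lj}.
\]
Lift each $a_l$ to $H^0(X,ljG)$. The lifted polynomial splits over $\cO_{X,S}^+$, and one of its roots $\tilde x$ reduces to $x$. Its equation shows that $\tilde x$ is a section of $\cO_{X^+}(jG)$.

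By admissibility, $\psi=\psi'(c^\eps\,\cdot)$ with $\psi'\in\cT(S^\nu,B_S)$, and $c^\eps$ lifts to the maximal ideal of $A^+$. Theorem \ref{thm:lifting} therefore gives $\varphi\in\cT(X,0)$ inducing $\psi$. Then $\varphi(\tilde x)$ lies in $H^0(X,jG)$ and restricts to $\psi(x)$.
\end{proof}

\begin{theorem}\label{thm:restricted}
The $A$-algebra $\bigoplus_jI_j$ is finitely generated.
\end{theorem}
\begin{proof}
Write $m_j(E)=-\min\{\ord_Es\mid s\in I_j\}$, which is the coefficient of $E$ in $M_j$. Lemmas \ref{lem:arc} and \ref{lem:saturation}, with $N=\frac jiM_i$, give
\begin{equation}\label{eq:key}
m_j(E)\ \ge\ \tfrac ji\,m_i(E)-b_E\qquad\text{whenever}\quad\tfrac ji\deg M_i|_E\ge1.
\end{equation}

\emph{All the $M_j$ live on one surface.} Let $S'$ be a resolution containing every divisor over $S^\nu$ with $b_E\ge0$. Suppose that $I_j\cO_{S'}$ is not invertible, and blow up points where it fails to be so until it is. The last exceptional curve $E$ has $\deg M_j|_E\ge1$ and $b_E<0$. This contradicts (\ref{eq:key}) with $i=j$.

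From now on we work on $S'$. Since $M_i+M_j\le M_{i+j}$ and $M_j\le jG|_{S'}$, the limit $D=\lim M_j/j=\sum d_EE$ exists. It is a nef $\R$-divisor, $M_j\le jD$, and $D-G|_{S'}$ is exceptional.

\emph{The limit is rational.} Suppose that $D\cdot E>0$. Fix a large $j$ and let $i\to\infty$ in (\ref{eq:key}). We get
\[
jd_E-b_E\le m_j(E)\le jd_E.
\]
So the fractional part of $jd_E$ is at most $b_E<1$ for all large $j$, and $d_E$ is rational. The coefficients of the remaining exceptional curves are determined by the equations $D\cdot E=0$, by negative definiteness. They are therefore rational too.

\emph{The limit is attained.} Let $j>0$ be such that $jD$ is integral, and let $s\in H^0(S',jD)$. Take $c$, $\eps$ and $\psi$ as in Lemma \ref{lem:split}. As $\dv c$ contains every exceptional curve, $\dv(c^\eps s)+\frac jiM_i\ge0$ for $i\gg0$. By Lemma \ref{lem:saturation}, $s=\psi(c^\eps s)\in I_j$. Thus $I_j=H^0(S',jD)$. Since $D$ is semiample, a Veronese subalgebra of the domain $\bigoplus I_j$ is finitely generated, and hence so is $\bigoplus I_j$.
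\end{proof}

\subsection{Conclusion}

\begin{theorem}\label{thm:plflip}
Let $f\colon X\to Z$ be a small contraction of normal varieties. Let $(X,S+B)$ be a $\Q$-factorial plt pair with standard coefficients and $S$ prime. Assume that $-S$ is $f$-ample and $K_X+S+B\sim_{\Q,Z}\mu S$ with $\mu>0$. Then $\bigoplus_{j\ge0}f_*\cO_X(jS)$ is finitely generated, so the flip of $f$ exists.
\end{theorem}
\begin{proof}
It suffices to check this at the finitely many closed points $z\in Z$ over which $f$ is not an isomorphism. If $z$ has characteristic zero, decrease the coefficient of $S$ slightly and use Theorem \ref{thm:zero}. Otherwise pass to the completed strict henselization $A$ of $\cO_{Z,z}$. This base change is faithfully flat and regular, so the pair stays plt. The components of $S$ are now disjoint by Lemma \ref{lem:unibranch}. Each of them meets the closed fiber, which is connected and contained in $S$. So $S$ stays prime, and we are in Setting \ref{set:flip}.

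Choose $G\sim S$ not containing $S$. The kernel of the restriction of $\bigoplus H^0(X,jG)$ to $S$ is generated by the element of degree one defining $S$. The image is a domain, and it is finitely generated by Theorem \ref{thm:restricted} applied to a Cartier multiple of $G$.
\end{proof}

\section{Minimal Model Program}\label{sec:mmp}

The rest of the proof has five steps.
\begin{itemize}[leftmargin=1.8cm]
\item[\textbf{Step 1}] We contract the extremal rays that are negative on a reduced boundary component.
\item[\textbf{Step 2}] We run an MMP that uses only such rays.
\item[\textbf{Step 3}] We use it to construct all flips, and terminalizations.
\item[\textbf{Step 4}] We use it to construct the remaining contractions.
\item[\textbf{Step 5}] We prove termination and deduce Theorems A and B.
\end{itemize}

\begin{remark}\label{rem:history}
Step 1 follows Keel \cite{Kee} and \cite{HX}. Special termination is Shokurov's; see Fujino's chapter in \cite{Corti}. Proposition \ref{prop:mmp} is a variant of Birkar's MMP along a weak Zariski decomposition \cite{Bir12}. Step 3 is Birkar's induction on the number of nonstandard coefficients \cite{Bir16}, arranged so that it also covers the reduction to pl-flips and the generalized flips of \cite{HX,Bir16}. In Step 4, the idea of putting a fiber inside a plt center is taken from \cite[Section 9]{BMP}. There it comes after the birational base point free theorem. We reach the plt center by pl-steps alone, scaling an anti-nef divisor in the spirit of \cite{Kol21}. Step 5 is a version of the difficulty of \cite{AHK} with a step function as weight; compare \cite{Sti}.
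\end{remark}

\subsection{Step 1: Extremal rays and pl-contractions}
A \emph{supporting divisor} of an extremal ray $\Sigma\subseteq\NE(X/T)$ is a nef divisor which vanishes on $\NE(X/T)$ exactly along $\Sigma$.

\begin{lemma}\label{lem:cone}
Let $X$ be a normal $\Q$-factorial variety, let $\Delta$ have coefficients in $[0,1]$, and let $D\ge0$. There is a constant $C$ such that every extremal ray $\Sigma$ negative on both $K_X+\Delta$ and $D$ has the following properties.
\begin{enumerate}
\item It is spanned by a class $\xi$ which has integral degree on Cartier divisors and satisfies $-(K_X+\Delta)\cdot\xi\le C$.
\item It has a supporting divisor. If $L$ is one, $P$ is any divisor and $m\gg0$, then $mL+P$ is ample when $P\cdot\Sigma>0$ and supporting when $P\cdot\Sigma=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Some component $S$ of $D$ is negative on $\Sigma$. If $\dim S=1$, then $S$ spans $\Sigma$. Otherwise raise the coefficient of $S$ in $\Delta$ to one, which only decreases $(K_X+\Delta)\cdot\Sigma$. On the minimal resolution $W$ of $S^\nu$ we have $(K_X+\Delta)|_W=K_W+\Delta_W$ with $\Delta_W\ge0$. By Theorem \ref{thm:surfaces}(a), each $(K_W+\Delta_W)$-negative extremal ray is spanned by a curve $\Gamma$. With finitely many exceptions, $\Gamma^2\le0$ and $\Gamma\not\subseteq\Supp\Delta_W$, and then
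\[
(K_W+\Delta_W)\cdot\Gamma\ge(K_W+\Gamma)\cdot\Gamma\ge-2h^0(\cO_\Gamma).
\]
So the images $\xi$ in $N_1(X/T)$ of the classes $[\Gamma]/h^0(\cO_\Gamma)$ are integral and satisfy a uniform bound as in (a). In particular, for $H$ ample only finitely many of them are negative on $K_X+\Delta+H$.

The closed cone $\NE(X/T)$ is generated by these $\xi$, by classes nonnegative on $S$, and by classes nonnegative on $K_X+\Delta$. An extremal ray is a limit of rays from any generating set. So $\Sigma$ is spanned by one of the $\xi$.

(b) By (a), only finitely many extremal rays lie near $\Sigma$. Hence $\NE(X/T)=\Sigma+N$ for a closed convex cone $N$ with $N\cap\Sigma=0$. The image of $N$ in $N_1(X/T)/\R\Sigma$ is closed and contains no line. Since $\Sigma$ is rational, the assertions follow from Kleiman's criterion.
\end{proof}

We call such a ray \emph{contractible} if all its supporting divisors are semiample. They then define the same birational contraction $f\colon X\to Z$, and by (b) every $\Sigma$-trivial divisor is $\Q$-linearly equivalent to a pullback from $Z$. If $f$ is small, its flip depends only on $f$ and not on the boundary. A \emph{pl-ray} of a $\Q$-factorial dlt pair $(X,\Delta)$ is an extremal ray negative on $K_X+\Delta$ and on a component of $\lfloor\Delta\rfloor$.

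\begin{proposition}\label{prop:plcontraction}
Every pl-ray is contractible.
\end{proposition}
\begin{proof}
Let $S\subseteq\lfloor\Delta\rfloor$ be negative on the ray. After lowering the other coefficients slightly, $(X,\Delta)$ is plt. Let $L$ be a supporting divisor. Then $mL-(K_X+\Delta)$ and $mL-S$ are ample for $m\gg0$. Theorem \ref{thm:zero}, applied to a klt perturbation, shows that $L|_{X_\Q}$ is semiample. By Theorem \ref{thm:surfaces}(b), $L|_{S^\nu}$ is semiample. So is $L|_S$, by Lemma \ref{lem:unibranch} and Theorem \ref{thm:keel}(b). As $L$ is big on every subvariety not contained in $S$, Theorem \ref{thm:keel}(a) applies.
\end{proof}

\subsection{Step 2: An MMP made of pl-steps}

\begin{lemma}[Special termination]\label{lem:special}
In a sequence of flips of $\Q$-factorial dlt pairs $(X_n,\Delta_n)$ with $\R$-boundary, the flipping loci are eventually disjoint from $\lfloor\Delta_n\rfloor$.
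\end{lemma}
\begin{proof}
On a common resolution, the pullback of $K_{X_n}+\Delta_n$ minus that of $K_{X_{n+1}}+\Delta_{n+1}$ is effective. Its support is the whole preimage of the flipping locus, which is also that of the flipped locus. There are finitely many log canonical centers, so we may assume that none lies in these loci. Let $V_n$ be the normalization of one of them, and let $\Theta_n$ be the (iterated) different. By restriction, $a(v,V_n,\Theta_n)$ is nondecreasing in $n$, and it increases when the center of $v$ lies over the flipping or flipped locus.

If the center has codimension two, then $V_n$ is independent of $n$. The effective divisors $\Theta_n$ decrease, so they stabilize by the descending chain condition. Hence the flips eventually avoid these centers, and with them all intersections of two components of $\lfloor\Delta_n\rfloor$.

Now let the center be a divisor. Away from those intersections, $(V_n,\Theta_n)$ is klt. A flipped curve on $V_{n+1}$ defines a divisor $v$ with $a(v,V_n,\Theta_n)<a(v,V_{n+1},\Theta_{n+1})\le1$. There are finitely many such $v$, and each occurs finitely often by the descending chain condition. After that, each flipping curve on $V_n$ lowers $\rho^\circ(V_n)$. So eventually the divisor contains no flipping or flipped curve. It is then trivial on the flipping curves, hence disjoint from them.
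\end{proof}

Given a nef divisor $L$, we call a divisor $P$ \emph{$L$-nef} if $P+mL$ is nef for $m\gg0$. Pullbacks of $L$ are again denoted by $L$.

\begin{proposition}\label{prop:mmp}
Let $(Y,\Delta)$ be a $\Q$-factorial dlt pair, $L$ a nef divisor, and $D\ge0$ a divisor supported on $\lfloor\Delta\rfloor$. Assume that $K_Y+\Delta-D$ is $L$-nef, and let $t\in[0,1]$ be rational. Provided that the flips of the pl-rays below exist, there is a finite sequence of steps of the $(K_Y+\Delta)$-MMP after which $K_Y+\Delta-tD$ is $L$-nef. Each step contracts a pl-ray which is $L$-trivial, $D$-negative, and trivial on $K_Y+\Delta-sD$ for some $s\in(t,1]$.
\end{proposition}
\begin{proof}
Let $\xi$ range over the classes given by Lemma \ref{lem:cone}(a) for $\Delta$ and $D$. For those with $L\cdot\xi=0$, consider the ratios
\[
\frac{-(K_Y+\Delta)\cdot\xi}{-D\cdot\xi}\in(0,1].
\]
The numerators lie in a finite set, and the denominators lie in $\frac1r\mathbb Z_{>0}$ for a fixed $r$. So the set consisting of these ratios and of $t$ has a largest element $s$.

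We claim that $K_Y+\Delta-sD+mL$ is nef for $m\gg0$. It is nonnegative on the $L$-trivial $\xi$ by the choice of $s$. It is nonnegative on the other $\xi$ because $-(K_Y+\Delta)\cdot\xi$ is bounded above and $L\cdot\xi$ is bounded away from zero. On every remaining extremal ray, either $D\ge0$ and we use the hypothesis, or $D<0\le K_Y+\Delta$. This proves the claim.

If $s=t$, we are done. Otherwise a ray attaining $s$ is a pl-ray. Contract it by Proposition \ref{prop:plcontraction}, and flip if the contraction is small. Both $L$ and $K_Y+\Delta-sD$ descend along the contraction, so they remain nef and $L$-nef respectively. Repeat with $sD$ in place of $D$. The process stops by Lemma \ref{lem:special}.
\end{proof}

\subsection{Step 3: Flips with arbitrary coefficients}
Let $\mathrm{PL}_n$ be the statement that, over every base $T$, flips of pl-rays exist for boundaries with at most $n$ nonstandard coefficients. The next lemma performs a step of the MMP without knowing that the ray can be contracted.

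\begin{lemma}\label{lem:step}
Assume $\mathrm{PL}_n$. Let $(X,B)$ be a $\Q$-factorial klt pair, and let $\Sigma$ be an extremal ray negative on $K_X+B$ and on a prime divisor $S$. Suppose that $B$ has at most $n$ nonstandard coefficients away from $S$. Let $L$ be a supporting divisor of $\Sigma$. Then there is a birational map to a $\Q$-factorial variety $X'$ which extracts no divisor and contracts at most $S$, with the following properties. If $g\colon W\to X$ and $h\colon W\to X'$ form a common resolution, and primes denote birational transforms, then
\[
g^*L\sim_\Q h^*L',\qquad K_{X'}+B'\text{ is $L'$-nef},\qquad F:=g^*(K_X+B)-h^*(K_{X'}+B')\ge0.
\]
\end{lemma}
\begin{proof}
Write $B=aS+B_0$ with $S\not\subseteq\Supp B_0$. Choose $\mu>0$ such that $P=K_X+B-\mu S$ is $\Sigma$-trivial. Both $P$ and $-P$ are $L$-nef. So the pullback of $P$ descends along $L$-trivial steps, and keeps this property. Let $Y$ be a log resolution of $(X,S+B_0)$ with reduced exceptional divisor $E$. Put $\Delta_x=xS+B_0+E$ on $Y$, using birational transforms. Since $(X,B)$ is klt,
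\begin{equation}\label{eq:delta}
K_Y+\Delta_x=P+(\mu+x-a)S+G,\qquad G\ge0,\quad\Supp G=E.
\end{equation}
Apply Proposition \ref{prop:mmp} to $\Delta_1$, with $D=(\mu+1-a)S+G$ and $t=0$. This makes $K_Y+\Delta_1$ $L$-nef. With $\alpha=\mu/(\mu+1-a)$, the divisor
\[
K_Y+\Delta_a-(1-\alpha)G=\alpha(K_Y+\Delta_1)+(1-\alpha)P
\]
is then $L$-nef. Apply Proposition \ref{prop:mmp} again, to $\Delta_a$, with $D=(1-\alpha)G$ and $t=0$. By (\ref{eq:delta}), each ray of this second run is negative on $G$ and trivial on $\mu S+\gamma G$ for some $\gamma>0$. It is therefore positive on $S$, and is a pl-ray for $\Delta_0$. So $\mathrm{PL}_n$ supplies the flips in both runs.

Let $(X',\Delta')$ be the output. Only $S$ and components of $E$ can have been contracted. Put $F=g^*(K_X+B)-h^*(K_{X'}+\Delta')$. Then $-F$ is $g$-nef and $g_*F=\beta S$, where $\beta=0$ unless $S$ is contracted. By the negativity lemma, $F-\beta g^*S$ is effective and $g$-exceptional. We have
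\[
h^*(mL'-K_{X'}-\Delta')\sim_\Q g^*(mL-K_X-B+\beta S)+(F-\beta g^*S).
\]
If $\beta<0$, the first term on the right is the pullback of an ample divisor for $m\gg0$. The left side is then big on the birational transform of $S$, so $h$ does not contract $S$. This is a contradiction. Hence $\beta\ge0$ and $F\ge0$. A component $v$ of $E$ surviving on $X'$ would have coefficient $-a(v,X,B)<0$ in $F$. So all of $E$ is contracted, and $\Delta'=B'$.
\end{proof}

\begin{theorem}\label{thm:flips}
Let $(X,B)$ be a $\Q$-factorial dlt pair, and let $f\colon X\to Z$ be the contraction of a contractible $(K_X+B)$-negative ray $\Sigma$. If $f$ is small, its flip exists. In particular $\mathrm{PL}_n$ holds for all $n$.
\end{theorem}
\begin{proof}
Suppose that Lemma \ref{lem:step} applies to $\Sigma$ over the base $Z$, with $L=0$. The divisor $S$ is not exceptional over $Z$, so $X'\to Z$ is small. Every divisor on $X'$ is $\Q$-linearly equivalent over $Z$ to a multiple of the nef divisor $K_{X'}+B'$. The latter is therefore ample over $Z$, and $X'$ is the flip. Since $f$ is birational, some prime divisor is negative on $\Sigma$. So it suffices to prove $\mathrm{PL}_n$ for all $n$.

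Coefficients equal to $1$ may be replaced by $1-\frac1m$ with $m\gg0$. Thus $\mathrm{PL}_0$ follows from Theorem \ref{thm:plflip}. Assume $\mathrm{PL}_n$. Consider a pl-ray for a boundary with $n+1$ nonstandard coefficients, and let $S$ carry one of them. If $S\cdot\Sigma\ge0$, delete $S$ from the boundary and apply $\mathrm{PL}_n$. If $S\cdot\Sigma<0$, make the pair klt as above and apply the first paragraph to this $S$.
\end{proof}

From now on Proposition \ref{prop:mmp} and Lemma \ref{lem:step} hold unconditionally.

\begin{corollary}\label{cor:extract}
Let $(X,B)$ be klt, and let $\cE$ be a set of exceptional divisors of log discrepancy at most $1$. There is a projective birational morphism $Y\to X$, with $Y$ $\Q$-factorial, whose exceptional divisors are exactly the members of $\cE$. If $X$ is $\Q$-factorial, then $B$ may be an $\R$-boundary.
\end{corollary}
\begin{proof}
For the last sentence, enlarge $B$ slightly to a rational boundary. Take a log resolution $Y$ containing $\cE$, with crepant pullback $B_Y$. Let $D=\sum a(v,X,B)\,v$, summed over its exceptional divisors not in $\cE$. Apply Proposition \ref{prop:mmp} over $X$ to $\Delta=B_Y+D$, with $L=0$ and $t=0$. Only components of $D$ are contracted. At the end $D$ is nef over $X$, hence zero by the negativity lemma.
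\end{proof}

\subsection{Step 4: Contractions}

\begin{lemma}\label{lem:torsion}
Let $(X,B)$ be a $\Q$-factorial klt pair, and let $L$ be nef with $L-(K_X+B)$ ample. Let $\pi\colon W\to X$ be a projective birational morphism with $W$ normal. Let $F\ge0$ be a $\Q$-Cartier divisor on $W$ such that $-F$ is $L$-nef and $L\equiv0$ on $\Supp F$. Then $L$ is torsion on each connected component of $\Supp F$ that lies over a closed point of $T$ of positive characteristic.
\end{lemma}
\begin{proof}
The hypotheses pass to each connected component of $F$, so assume that $F$ is connected. By Theorem \ref{thm:keel}(b) we may take $W$ to be a log resolution of $B$ and $F$. Let $E$ be the reduced divisor formed by $\Supp F$ and the $\pi$-exceptional divisors. Add to the crepant pullback of $B$ a small effective exceptional divisor which is anti-ample over $X$. This gives a divisor $\Xi$ with coefficients less than one such that $L-(K_W+\Xi)$ is ample. Put
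\[
D=\sum_{G\subseteq E}(1-\mult_G\Xi)\,G.
\]
After increasing one coefficient of $\Xi$ slightly, the ratio $\mult_GF/\mult_GD$ attains its maximum at a unique component $S$ of $F$.

Replace $T$ by its local ring at the closed point in question, with a variable adjoined to make the residue field infinite. Then there is $H\ge0$ with small coefficients, transversal to the strata of $E+\Supp\Xi$, such that $H\sim_\Q L-(K_W+\Xi)$. Indeed, as in \cite[Section 2]{BMP}, stratify the closed fiber by regular pieces compatibly with those strata. In an embedding by a large multiple of $L-(K_W+\Xi)$, a general hyperplane over the residue field is transversal to all the pieces \cite[Corollary 3.4.14]{FOV}, and any lift of it will do. The boundary $\Delta=\Xi+D+H$ is dlt, $\lfloor\Delta\rfloor=E$, and $K_W+\Delta\sim_\Q L+D$.

Choose $t\in(0,1)$ such that $N=(1-t)D-tF$ has a negative coefficient along $S$ and positive coefficients along the other components of $E$. The divisor $K_W+\Delta-(D+F)\sim_\Q L-F$ is $L$-nef. So Proposition \ref{prop:mmp}, applied to $D+F$, gives $W\dashrightarrow W'$ such that $N'$ is $L'$-nef. All steps are $N$-negative, so $S$ is not contracted.

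We claim that $S'$ is all that remains of $E$. Let $g\colon\widetilde W\to W$ and $h\colon\widetilde W\to W'$ form a common resolution. Let $\lambda\ge0$ be the least number for which $Q=\lambda g^*F-h^*N'$ has nonnegative coefficients along the components of $g^*F$. All other components of $Q$ are exceptional over $X$, and $-Q$ is $L$-nef. So $Q\ge0$ by the negativity lemma, and $\Supp Q$ contains every $L$-trivial curve which meets it. Now $\Supp Q$ contains the transform of $S$, and $\Supp g^*F$ is connected by chains of $L$-trivial curves. Hence $\Supp Q\supseteq\Supp g^*F$, and minimality forces $\lambda=0$. Thus $-N'$ is effective. This proves the claim, and shows that $-S'$ is $L'$-nef and $\Supp g^*F\subseteq h^{-1}(S')$.

The pair $(W',\Delta')$ is therefore plt. Let $\Theta$ be its different on $S'^\nu$. We have $L'|_{S'}\equiv0$, so $-(K_{S'^\nu}+\Theta)\equiv-D'|_{S'^\nu}$ is nef. Moreover $\Theta\ge H'|_{S'^\nu}$ is big, because $h^*H'-g^*H$ is effective and $h$-exceptional. Write $\Theta\sim_\Q A+G$ with $A$ ample and $G\ge0$. For small $\delta$ the boundary $(1-\delta)\Theta+\delta G$ is klt with anti-ample log canonical divisor. By Theorem \ref{thm:surfaces}(b), $L'$ is torsion on $S'^\nu$. By Lemma \ref{lem:unibranch} and Theorem \ref{thm:keel}(b), it is torsion on $S'$. So $L$ is torsion on $\Supp g^*F$, and hence on $\Supp F$.
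\end{proof}

\begin{theorem}\label{thm:contraction}
Let $(X,B)$ be a $\Q$-factorial klt pair. Every extremal ray $\Sigma$ which is negative on $K_X+B$ and on some prime divisor $S$ is contractible.
\end{theorem}
\begin{proof}
Let $L$ be a supporting divisor. We may assume that $L-(K_X+B)$ is ample. Apply Lemma \ref{lem:step} and keep its notation.

Suppose that $S$ is contracted. Let $A'$ be ample on $X'$, with birational transform $A$ on $X$. Choose $c$ so that $A+cS$ is $\Sigma$-trivial. Then $P=mL-A-cS$ is supporting for $m\gg0$. Curves contracted by $h$ are $L$-trivial, hence $g^*P$-trivial. So $g^*P=h^*(mL'-A')$ by the negativity lemma. Thus $mL'-A'$ is nef, $L'$ is ample, and $L$ is semiample.

Suppose that $S$ is not contracted. Then $F$ is exceptional over both $X$ and $X'$. For $m\gg0$,
\[
(m+1)g^*L-F\sim_\Q g^*(L-K_X-B)+h^*(mL'+K_{X'}+B')
\]
is the sum of the pullback of an ample divisor and a nef divisor. So $-F$ is $L$-nef, and $L$ is big on every subvariety not contained in $g(F)$. As $\dim g(F)\le1$, the union $Y$ of the $L$-trivial curves is closed and contained in $g(F)$, and $L$ is big on every subvariety not contained in $Y$.

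Since $g^*L$ is a pullback from $X'$, this bigness shows that every one-dimensional subvariety of a fiber of $h$, over any point, is contracted by $g$ or mapped into $Y$. So each fiber of $h$ which meets $g^{-1}(X\setminus Y)$ is contracted by $g$. The divisor $F$ is numerically trivial on these fibers, and the negativity lemma gives $F=0$ on $g^{-1}(X\setminus Y)$. As $-F$ is $g$-nef, $\Supp F=g^{-1}(Y)$.

By Lemma \ref{lem:torsion} and Theorem \ref{thm:keel}(b), $L$ is torsion on the connected components of $Y$ of positive characteristic. The others lie in $X_\Q$, where $L$ is semiample by Theorem \ref{thm:zero}. We conclude by Theorem \ref{thm:keel}(a).
\end{proof}

\begin{theorem}\label{thm:fiber}
Let $(X,B)$ be a $\Q$-factorial klt pair, surjective over $T$, with $\dim T>0$. If $L$ is nef but not big, and $L-(K_X+B)$ is ample, then $L$ is semiample.
\end{theorem}
\begin{proof}
We begin with the flattening argument of \cite{Kaw85}. By Theorem \ref{thm:surfaces}(b), $L$ is semiample on the generic fiber of $X\to T$, and defines a fibration there. Spread it out, flatten \cite[5.2.2]{RG}, resolve the base and normalize. We obtain a projective birational morphism $W\to X$ and an equidimensional contraction $u\colon W\to V$, where $V$ is a regular variety of dimension at most two.

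On $W$, the divisor $L$ is $\Q$-linearly equivalent to a divisor vertical over $V$. Since $u$ is equidimensional, we can write $L\sim_\Q u^*M-G$, where $G\ge0$ is vertical and omits a component over each prime divisor of $V$. As $-G$ is $u$-nef and the fibers are connected, $G=0$. So $M$ is nef and big, and $M|_{V_\Q}$ is semiample by Theorem \ref{thm:zero}.

Write $M$ as an ample divisor plus an effective one, and let $\Phi$ be the part of the latter supported on $M$-trivial curves. Then $\Phi$ contains all $M$-trivial curves, and $-\Phi$ is $M$-nef. Apply Lemma \ref{lem:torsion} to $F=u^*\Phi$. Together with Theorem \ref{thm:keel}(b), it shows that $M$ is semiample on $\Supp\Phi$. By Theorem \ref{thm:keel}(a), $M$ is semiample, and hence so is $L$.
\end{proof}

\subsection{Step 5: Termination and Mori fiber spaces}
In this step boundaries may have real coefficients.

\begin{lemma}\label{lem:difficulty}
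Let $(Y_n,\Delta_n)$, $n\ge0$, be terminal pairs on varieties which are isomorphic in codimension one. Assume that $a_n(v)=a(v,Y_n,\Delta_n)$ is nondecreasing in $n$ for every divisor $v$. Let $w\colon\R\to\R_{\ge0}$ be nondecreasing, zero on $(-\infty,0]$, and with finitely many values on $[0,1]$. Assume that $w(\sum x_k)\ge\sum w(x_k)$ whenever the $x_k$ are coefficients of some $\Delta_n$. Put $w_n(v)=w(2-a_n(v))$. Then for all large $n$ we have $w_n(v)=w_{n+1}(v)$ for every exceptional $v$.
\end{lemma}
\begin{proof}
Write $\Delta_n=\sum b_{i,n}D_i$. The numbers $W_i=\sum_{k\ge1}w(1-k(1-b_{i,n}))$ are nonincreasing in $n$ and take finitely many values. So we may assume that they are constant.

Fix $n$ for the moment. At a point $\eta$ of codimension two, $Y_n$ is regular and $\mult_\eta\Delta_n<1$ \cite[Theorem 2.29]{Kol13}. Call $\eta$ \emph{ordinary} if $\sum D_i$ has multiplicity at most one there. All but finitely many $\eta$ are ordinary. If an ordinary $\eta$ lies on $D_i$, blow it up, and then repeatedly blow up the point over $\eta$ on the transform of $D_i$. The $k$-th divisor has log discrepancy $1+k(1-b_{i,n})$, and every other divisor centered at $\eta$ has log discrepancy at least $2$. So the divisors centered at $\eta$ have total weight $W_i$. If $\eta$ lies on no $D_i$, the total weight is zero.

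Take a log resolution on which the $D_i$ are disjoint. Its exceptional divisors have negative coefficients in the crepant boundary. So any further divisor with $a_n(v)<2$ is one of those just described, over a codimension two point on the transform of some $D_i$. It follows that only finitely many exceptional $v$ of positive weight are not centered at ordinary points.

For a cofinite set $\Omega$ of ordinary points, let $r_i$ be the number of prime divisors of $D_i^\nu$ not lying over $\Omega$, and put
\[
\delta_n=\sum_{\substack{v\text{ exceptional}\\ \text{center of }v\,\notin\,\Omega}}w_n(v)+\sum_iW_i\big(\rho^\circ(D_i^\nu)-r_i\big).
\]
This does not depend on $\Omega$. To see that $\delta_n\ge0$, it suffices to show that the total weight at any point $\eta$ of codimension two is at least $\sum W_i\mult_\eta D_i$. The blow-up of $\eta$ has weight $w(\mult_\eta\Delta_n)$, which covers all terms with $k=1$. Terms with $k\ge2$ vanish unless $b_{i,n}>\frac12$. At most one such $D_i$ passes through $\eta$, and it is regular there. The successive blow-ups along it cover those terms.

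Now choose $\Omega$ inside the locus where $Y_n\dashrightarrow Y_{n+1}$ is an isomorphism. Then $\rho^\circ(D_i^\nu)-r_i$ is the same for $n$ and $n+1$. Weights of divisors centered in $\Omega$ cannot increase and have the same total at each point, so they do not change. Hence
\[
\delta_n-\delta_{n+1}=\sum_{v\text{ exceptional}}\big(w_n(v)-w_{n+1}(v)\big).
\]
All terms are nonnegative, and the nonzero ones are bounded away from zero. Since $\delta_n\ge0$, the lemma follows.
\end{proof}

\begin{theorem}\label{thm:termination}
Let $(X,B)$ be a $\Q$-factorial dlt pair, surjective over $T$, with $\dim T>0$. Every sequence of $(K_X+B)$-flips terminates.
\end{theorem}
\begin{proof}
Suppose that $(X_n,B_n)$ is an infinite sequence, with log discrepancies $a_n$. By Lemma \ref{lem:special} we may discard $\lfloor B\rfloor$ and assume that the pairs are klt. We may take $T$ integral. Choose an effective Cartier divisor $H$ on $T$ containing the image of every exceptional divisor with $a_0\le1$ that does not dominate $T$. Add a small multiple of its pullback to $B$. The flips are unchanged. Now $\Supp B$ contains the preimage of $H$, and every exceptional divisor with $a_0\le1$ either dominates $T$ or lies over $H$. After truncating the sequence, the finite set $\cE$ of exceptional divisors with $a_n\le1$ is independent of $n$.

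\emph{Singular flipped curves.} Let $\eta$ be the generic point of a flipped curve on $X_{n+1}$. Every divisor $v$ centered at $\eta$ has $a_n(v)<a_{n+1}(v)$. Suppose that $\eta$ is singular. The curves $E_j$ of its minimal resolution belong to $\cE$. Put $h_j=h^0(\cO_{E_j})$ and $\alpha_j=a_{n+1}(E_j)$, and let $\widetilde B$ be the transform of $B_{n+1}$. Adjunction gives
\[
\alpha_j\frac{-E_j^2}{h_j}+\sum_{i\ne j}(1-\alpha_i)\frac{E_i\cdot E_j}{h_j}+\frac{\widetilde B\cdot E_j}{h_j}=2.
\]
All terms are nonnegative, and $\alpha_j\ge\min_{\cE}a_0>0$. So the integers $-E_j^2/h_j$ are bounded. By negative definiteness, so are the integers $E_i\cdot E_j/h_j$. The last term also has finitely many possible values. Thus only finitely many linear systems occur, each with a unique solution, and the $\alpha_j$ lie in a finite set. As $\cE$ is finite, this case occurs finitely often.

So we may assume that $\eta$ is always regular. Let $v_\eta$ be the divisor obtained by blowing it up. Then $2-a_{n+1}(v_\eta)=\mult_\eta B_{n+1}$ lies in the discrete monoid $\Lambda\subseteq\R_{\ge0}$ generated by the coefficients of $B$. For the same reason as before, we may assume that $v_\eta\notin\cE$. Let $(Y_n,\Delta_n)$ be the crepant model of $(X_n,B_n)$ extracting $\cE$, given by Corollary \ref{cor:extract}. These pairs are terminal, and $v_\eta$ is exceptional over them.

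\emph{Flipped curves in the boundary.} For $x>0$ let $w(x)$ be the largest element of $\Lambda$ strictly less than $x$. This function is superadditive. If $\eta\in\Supp B_{n+1}$, then $2-a_{n+1}(v_\eta)$ is a positive element of $\Lambda$, and so $w_n(v_\eta)>w_{n+1}(v_\eta)$. By Lemma \ref{lem:difficulty} this happens finitely often.

\emph{The remaining flips.} We may now assume that all the flips are isomorphisms over a neighborhood of $H$. No member of $\cE$ is then centered in a flipping locus, so the coefficients of $\Delta_n$ are constant. Let $\gamma>0$ be smaller than all the positive ones. For $x>0$ put $w(x)=\max\{1,\lceil x/\gamma\rceil-1\}$. This is superadditive on numbers greater than $\gamma$. For every flip we have $a_n(v_\eta)<a_{n+1}(v_\eta)=2$, so $w_n(v_\eta)>0=w_{n+1}(v_\eta)$. This contradicts Lemma \ref{lem:difficulty}.
\end{proof}

\begin{proof}[Proof of Theorem B]
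Replace $T$ by the image of $X$. Suppose that $K_X+B$ is not nef. We show by induction on $\rho(X/T)$ that $X$ has either a birational contraction of a contractible $(K_X+B)$-negative ray, or the structure of a Mori fiber space.

Choose a small ample $\Q$-divisor $H$, and a rational klt boundary $B_0\le B$ close to $B$, such that $K_X+B_0+H$ is not nef and $H+B_0-B$ is ample. If $\rho(X/T)\ge2$, choose $H$ not numerically proportional to $K_X+B_0$. Let $\lambda>1$ be the least number for which $L=K_X+B_0+\lambda H$ is nef.

Suppose that $L$ is big. For some rational $\lambda'\in(1,\lambda)$, the divisor $K_X+B_0+\lambda'H$ is big and not nef. An extremal ray on which it is negative is negative on $K_X+B_0$, on $K_X+B$ and on some prime divisor. It is contractible by Theorem \ref{thm:contraction}.

Suppose that $L$ is not big. By Theorem \ref{thm:surfaces}(a), the generic fiber of $X\to T$ contains an $L$-trivial curve. Hence $\lambda$ is rational. By Theorem \ref{thm:fiber}, $L$ defines a contraction $X\to V$ with $0<\dim V<\dim X$, and $-(K_X+B)$ is ample over $V$. If $\rho(X/T)=1$, this is a Mori fiber space. Otherwise $L\not\equiv0$, so $\rho(X/V)<\rho(X/T)$, and we apply the induction hypothesis over $V$. A step over $V$ is also a step over $T$, because $\NE(X/V)$ is a face of $\NE(X/T)$.

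Flips of the small contractions exist by Theorem \ref{thm:flips}, applied to a rational boundary near $B$. So the MMP can be run. Divisorial contractions lower the Picard number and flips preserve it. Thus every MMP terminates by Theorem \ref{thm:termination}.
\end{proof}

\begin{proof}[Proof of Theorem A]
If $\dim R=0$, then $R$ is a field of characteristic zero and the theorem is classical \cite{Kaw92,KM}. Otherwise let $T=\Spec R$. A point of characteristic $p$ specializes to a closed point of characteristic $p$, so $T$ has no residue characteristic $2$, $3$ or $5$. If $X$ is not $\Q$-factorial, replace it by the small $\Q$-factorialization given by Corollary \ref{cor:extract} with $\cE=\emptyset$. Now apply Theorem B with $B=0$.
\end{proof}

\end{document}
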